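\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
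\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Unirational families without sections]{Unirational families without sections over regular local rings and a question of Colliot-Th\'el\`ene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene asked whether a smooth projective scheme over a regular local ring has a section as soon as it has a rational section. We show that the answer is negative, even when the generic fibre is unirational over the fraction field, so that rational sections are Zariski dense. The obstruction is of first order, and comes from a differential form on the special fibre. To produce it we construct, for every prime $p$, a rationally connected variety of dimension $2p$ with good reduction at $p$ whose reduction has a non-zero global $(2p-1)$-form. We also obtain families of surfaces with a rational section and no section over every regular local ring of dimension at least two which is essentially of finite type over a field.
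\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a regular local ring with fraction field $K$. Many properties of objects over $R$ can be tested over $K$. Gersten's conjecture is the cohomological form of this principle, and the Grothendieck--Serre conjecture, proved in \cite{FP15} for rings containing an infinite field, is its form for torsors. The following projective form goes back to Colliot-Th\'el\`ene \cite{CT79}; see also the introduction of \cite{Scu18}, where it is recalled as an open problem.
\begin{quote}
\emph{Let $Y$ be a smooth projective $R$-scheme. Does $Y(K)\neq\varnothing$ imply $Y(R)\neq\varnothing$?}
\end{quote}
The answer is positive if $\dim R\leq 1$, by properness, and if $R$ is henselian, by specialization and Hensel's lemma. For quadrics over rings containing a field of characteristic not $2$, it is positive by work of Panin \cite{Pan09}, Panin and Pimenov \cite{PP10}, and Scully \cite{Scu18}. Quadrics in mixed characteristic are treated in the recent preprints \cite{PGT26, Tur26}. We refer to \cite{Ces22} for the corresponding conjecture on projective homogeneous schemes.

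In these positive results the fibres are covered by rational curves, and a single rational section gives rise to many others. One may hope that rational sections, once they are abundant, can always be moved until one of them becomes regular at the closed point. The main purpose of this paper is to show that this is not the case (Theorem~\ref{thm:mixed} in the main text).

\begin{theorem}\label{intro:mixed}
Let $p$ be a prime, $\zeta$ a primitive $p$-th root of unity, and $R$ the localization of $\Z[\zeta][t_1,\dots,t_{4p}]$ at the maximal ideal $(1-\zeta,t_1,\dots,t_{4p})$. There exists a smooth projective $R$-scheme $Y$, with geometrically connected fibres of dimension $4p$, such that:
\begin{enumerate}
\item $Y_K$ is geometrically rationally connected, and it is unirational over $K$ if $p\leq 3$;
\item $Y(K)\neq\varnothing$ and $Y(R)=\varnothing$.
\end{enumerate}
\end{theorem}

For $p=2$, the base is unramified:

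\begin{corollary}
There is a smooth projective scheme over $\Z[t_1,\dots,t_8]_{(2,t_1,\dots,t_8)}$ whose rational sections are Zariski dense, but which has no section.
\end{corollary}

If no condition is imposed on the fibres, the same obstruction gives much simpler examples. They settle the question in equal characteristic (Theorem~\ref{thm:equal} in the main text).

\begin{theorem}\label{intro:equal}
Let $R$ be a regular local ring essentially of finite type over a field, with $\dim R\geq 2$. There exists a smooth projective $R$-scheme $Y$, with geometrically connected fibres of dimension $2$, such that $Y(K)\neq\varnothing$ and $Y(R)=\varnothing$.
\end{theorem}

In both theorems, $Y$ is the blow-up of a smooth projective $R$-scheme $X$ along an \'etale multisection $Z$. A section of $X$ which meets $Z$ can lift to $Y$ only if it is tangent to $Z$ in all directions but at most one. We therefore choose $Z$ with first-order behaviour which no section of $X$ can imitate. In Theorem~\ref{intro:equal} this is possible because $X$ has finitely many sections; curves with few rational points are used in a similar way in \cite{Poo10}. In Theorem~\ref{intro:mixed} we use instead that the residue field is finite, and that the special fibre of $X$ has differential forms, which must vanish on every rational variety mapping to it. This relies on the following construction (Theorem~\ref{thm:good-reduction} in the main text).

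\begin{theorem}\label{intro:good}
For every prime $p$, there is a smooth projective scheme $V$ over $\Z_{(p)}[\zeta]$, with a section and with geometrically connected fibres of dimension $2p$, whose generic fibre is geometrically rationally connected and whose special fibre has a non-zero global $(2p-1)$-form.
\end{theorem}

The idea of finding differential forms on inseparable covers, which arise as reductions of Fano varieties, is due to Koll\'ar \cite{Kol95}, \cite[V.5]{Kol96}, and was developed by Totaro \cite{Tot16}. Their special fibres are singular, which is harmless for rationality questions but not for ours. More recently, Waldron and Witaszek \cite{WW26} constructed a smooth Fano fourfold in characteristic $2$ with a global $1$-form. We need a special fibre which is smooth and also lifts to a rationally connected variety. We obtain it from a toric hypersurface of Koll\'ar's type containing $p$ subvarieties of half its dimension, each passing through all the singular points. Blowing them up resolves the family simultaneously. This is a higher-dimensional version of the simultaneous resolution of surface singularities of type $A$, due to Atiyah \cite{Ati58} and Brieskorn \cite{Bri66}; here the generic fibre gets blown up as well.

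\begin{remark}
Our examples are not homogeneous, and they say nothing about the conjecture for projective homogeneous schemes. We also do not decide the question for rationally connected families over rings containing $\Q$, nor for families whose special fibre is separably rationally connected. See Remark~\ref{rem:src} for the latter case.
\end{remark}

\section*{Plan of this work}

Section~\ref{sec:obstruction} sets up the first-order obstruction. Its main result is the blow-up criterion of Proposition~\ref{prop:criterion}, which we then apply to varieties over finite fields which are not separably unirational.

Section~\ref{sec:good} is independent of it, and contains the construction of Theorem~\ref{intro:good}. We define the toric hypersurface, resolve it, and study its two fibres in turn.

Section~\ref{sec:examples} puts these results together, first in mixed and then in equal characteristic.

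\section*{Notation}

A \emph{family} over a ring is a smooth projective scheme over it with geometrically connected fibres. The letter $R$ always denotes a regular local ring, with maximal ideal $\fm$, residue field $k$ and fraction field $K$. A variety over a field is \emph{unirational} (resp.\ \emph{separably unirational}) if it receives a dominant (resp.\ dominant and separable) rational map from an affine space, defined over that field. We use without comment that the blow-up of a smooth scheme over a base along a smooth closed subscheme is smooth, commutes with base change, and has projective spaces as its non-trivial fibres.

\section{A first-order obstruction to sections}\label{sec:obstruction}

\subsection{\'Etale multisections with prescribed jets}

\begin{notation}\label{num:jets}
Let $X$ be a smooth $R$-scheme and $s\in X(k)$. We write $T_s^\vee$ for the cotangent space of $X_k$ at $s$. A \emph{jet at $s$} is a lift of $s$ to $X(R/\fm^2)$. By smoothness, the jets at $s$ form a torsor under $\Hom_k(T_s^\vee,\fm/\fm^2)$. Explicitly, the difference of two jets $z,z'$ is the linear map given by
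\begin{equation}\label{eq:difference}
(z-z')(dg)=z^*g-z'^*g,\qquad g\in\cO_{X,s}.
\end{equation}
In particular it has a rank. An $R$-point of $X$ reducing to $s$ defines a jet at $s$, which we denote by the same letter.
\end{notation}

\begin{lemma}\label{lm:multisection}
Let $X$ be a smooth projective $R$-scheme of pure relative dimension $n$. Let $S\subset X(k)$ be finite, and let $z_s$ be a jet at $s$ for each $s\in S$. Then all the $z_s$ factor through a closed subscheme $Z\subset X$ which is finite \'etale over $R$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, taking $Z=X$ if $n=0$. Let $n\geq1$ and embed $X$ in $\PP^N_R$. For $e$ large, there is a form $\bar h$ of degree $e$ over $k$ which vanishes on $S$ and cuts out on $X_k$ a smooth scheme of pure dimension $n-1$. For $k$ infinite, this is Bertini's theorem \cite{KA79}. For $k$ finite, it is \cite[Th.~1.2]{Poo04}, which allows one to prescribe the first-order expansion of $\bar h$ at the points of $S$.

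Lift $\bar h$ to a form $h$ over $R$. As $e$ is large, we may choose for each $s\in S$ a form $h_s$ of degree $e$ over $R$ which does not vanish at $s$ and vanishes at the other points of $S$. Then $z_s^*h=\mu_s\, z_s^*h_s$ for some $\mu_s\in\fm$. The form $h'=h-\sum_s\mu_sh_s$ still lifts $\bar h$, and $z_s^*h'=0$ for all $s$.

By the Jacobian criterion, $X'=X\cap\{h'=0\}$ is smooth over $R$ of relative dimension $n-1$ along its closed fibre. Since $X'$ is proper and $R$ is local, this holds everywhere. The jets $z_s$ factor through $X'$, and we apply the induction hypothesis to $X'$.
\end{proof}

\subsection{The blow-up criterion}

\begin{proposition}\label{prop:criterion}
Let $X$ be a family over $R$, of relative dimension at least $2$, with $X(K)\neq\varnothing$. Assume given a finite set $S\subset X(k)$ and a jet $z_s$ at each $s\in S$, such that:
\begin{enumerate}
\item every $\sigma\in X(R)$ reduces to a point of $S$;
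\item if $\sigma\in X(R)$ reduces to $s$, then $\rk(\sigma-z_s)\geq2$.
\end{enumerate}
Then there is a closed subscheme $Z\subset X$, finite \'etale over $R$, such that the family $Y=\Bl_ZX$ satisfies $Y(K)\neq\varnothing$ and $Y(R)=\varnothing$.
\end{proposition}

\begin{proof}
Take $Z$ as in Lemma~\ref{lm:multisection}. Then $Y$ is a family, and $Y(K)\to X(K)$ is surjective.

Assume that $Y$ has an $R$-point. Let $\sigma\in X(R)$ be its image, and $s\in S$ the reduction of $\sigma$. Since $Z$ is \'etale over $R$ and contains $s$, its ideal at $s$ is generated by functions $g_1,\dots,g_n$ whose differentials form a basis of $T_s^\vee$. Put $J=(\sigma^*g_1,\dots,\sigma^*g_n)\subset\fm$. The ideal of $Z$ becomes invertible on $Y$ and $\sigma$ factors through $Y$, so $J$ is principal. Hence its image in $\fm/\fm^2$ has dimension at most $1$.

On the other hand $z_s^*g_i=0$, so by \eqref{eq:difference} the class of $\sigma^*g_i$ in $\fm/\fm^2$ is $(\sigma-z_s)(dg_i)$. The image of $J$ in $\fm/\fm^2$ is therefore the image of $\sigma-z_s$. This contradicts (2).
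\end{proof}

\subsection{Finite residue fields}

\begin{notation}\label{num:finite}
Let $k$ be a finite field. Let $\Lambda$ be either a discrete valuation ring with uniformizer $\pi$ and residue field $k$, or the field $k$ itself, in which case we put $\pi=0$. Given $n\geq1$, we consider the regular local ring
$$
R=\Lambda[t_1,\dots,t_{2n}]_{(\pi,t_1,\dots,t_{2n})}.
$$
\end{notation}

\begin{proposition}\label{prop:finite}
Let $V$ be a family over $\Lambda$, of relative dimension $n$, with $V(\Lambda)\neq\varnothing$. Assume that $V_k$ is not separably unirational. Then some blow-up $Y$ of $(V\times_\Lambda V)_R$ along a closed subscheme finite \'etale over $R$ satisfies $Y(K)\neq\varnothing$ and $Y(R)=\varnothing$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:criterion} to $X=(V\times_\Lambda V)_R$ and to the finite set $S=X(k)$. Let $\bar R=R/\pi$, which is the local ring of $\A^{2n}_k$ at the origin, and let $\bar\fm$ be its maximal ideal.

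Let $s\in S$. A lift $\bar z$ of $s$ to $X(\bar R/\bar\fm^2)$ is a $k$-morphism $\Spec(\bar R/\bar\fm^2)\to V_k\times V_k$ with image $s$. It amounts to a linear map $\bar z^*\colon T_s^\vee\to\bar\fm/\bar\fm^2$ between spaces of dimension $2n$. Choose $\bar z_s$ so that $\bar z_s^*$ is an isomorphism, and lift it to a jet $z_s\in X(R/\fm^2)$ by smoothness.

Let $\sigma\in X(R)$ reduce to $s$. Modulo $\pi$, it defines a pair $\bar\sigma=(\bar\sigma_1,\bar\sigma_2)$ of rational maps $\A^{2n}_k\dashrightarrow V_k$ which are regular at the origin. If $\bar\sigma_i$ had rank $n$ at the origin, it would be smooth there, and $V_k$ would be separably unirational. Hence $\bar\sigma^*\colon T_s^\vee\to\bar\fm/\bar\fm^2$ has rank at most $2n-2$. The composite of $\sigma-z_s$ with $\fm/\fm^2\to\bar\fm/\bar\fm^2$ is $\bar\sigma^*-\bar z_s^*$, which has rank at least $2$. So condition (2) holds.
\end{proof}

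\begin{remark}\label{rem:forms}
The hypothesis on $V_k$ holds as soon as $H^0(V_k,\Omega^i)\neq0$ for some $i>0$. Indeed, a dominant separable rational map $\PP^d_k\dashrightarrow V_k$ is defined outside codimension $2$, so it would pull back a non-zero $i$-form to a non-zero regular $i$-form on $\PP^d_k$.
\end{remark}

\begin{remark}\label{rem:src}
Take $\Lambda=k$. By Proposition~\ref{prop:finite}, a positive answer to Colliot-Th\'el\`ene's question for families with separably rationally connected fibres would have a strong consequence: every smooth projective separably rationally connected variety over a finite field with a rational point would be separably unirational.
\end{remark}

\section{Rationally connected varieties with good reduction}\label{sec:good}

Throughout this section $p$ is a prime, $\zeta$ is a primitive $p$-th root of unity, and $\Lambda=\Z_{(p)}[\zeta]$. This is a discrete valuation ring with uniformizer $1-\zeta$, fraction field $F=\Q(\zeta)$ and residue field $k=\FF_p$. We refer to \cite{CLS11} for toric geometry.

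\subsection{A toric hypersurface}

\begin{notation}\label{num:torus}
Consider the torus $\Gm^{2p+3}$ over $\Lambda$ with coordinates $u_0,\dots,u_p,w_0,\dots,w_p,y$, and put $q_j=u_j/w_j$. Let $T$ be the subgroup defined by
\begin{equation}\label{eq:torus}
u_0\,w_0^{2p}\,w_1^2\prod_{j=2}^pu_jw_j=1,\qquad q_0q_1\cdots q_p=y^p.
\end{equation}
One can solve the first equation for $u_0$, and then the second one for $u_1$. So $T$ is a split torus of rank $2p+1$. Let $M$ be its character lattice. We write $[\chi]$ for a character $\chi$ viewed additively in $M$.

Let $A=\{u_0,\dots,u_p,w_0,\dots,w_p\}$. For $\chi\in A$, let $\alpha_\chi$ be the exponent of $\chi$ in the first equation of \eqref{eq:torus}, and let $\epsilon_\chi$ be $1$ if $\chi$ is one of the $u_j$ and $-1$ otherwise. The group $M$ is generated by $[y]$ and the $[\chi]$, subject to the two relations
\begin{equation}\label{eq:relations}
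\sum_{\chi\in A}\alpha_\chi[\chi]=0,\qquad\sum_{\chi\in A}\epsilon_\chi[\chi]=p[y].
\end{equation}
Note that $\alpha_{u_1}=0$, that $\alpha_\chi>0$ for $\chi\neq u_1$, and that $\sum\alpha_\chi=4p+1$, $\sum\epsilon_\chi=0$. We will study the hypersurface $X^\circ\subset T$ defined by
$$
f=\sum_{\chi\in A}\epsilon_\chi\,\chi=\sum_{j=0}^p(u_j-w_j).
$$
\end{notation}

\begin{lemma}\label{lm:relations}
Let $\kappa$ be a field over $\Lambda$, and let $c\in\kappa^A$ satisfy $\sum c_\chi=0$ and $\sum c_\chi[\chi]=0$ in $M\otimes\kappa$. Then $c=0$ if $\kappa$ has characteristic $0$, and $c\in\kappa\epsilon$ if $\kappa$ has characteristic $p$. Moreover, the subspace $W\subset M\otimes k$ spanned by $A$ has dimension $2p$.
\end{lemma}

\begin{proof}
By \eqref{eq:relations}, the space of linear relations between the $[\chi]$ in $M\otimes\kappa$ is $\kappa\alpha$ in characteristic $0$, and $\kappa\alpha\oplus\kappa\epsilon$ in characteristic $p$. The claims follow, since $4p+1$ is invertible in $\Lambda$ and $A$ has $2p+2$ elements.
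\end{proof}

\begin{notation}\label{num:fan}
By the lemma, the convex hull $\Delta$ of $A$ in $M_{\mathbb R}$ is a simplex of full dimension. Choose a smooth projective fan $\Sigma$ in $M^\vee_{\mathbb R}$ refining the normal fan of the Minkowski sum of $\Delta$ and of the segments joining $0$ to $[q_1],\dots,[q_p],[y]$; see \cite[Th.~11.1.9]{CLS11}. Thus $\Sigma$ refines the normal fan of $\Delta$, and none of the linear forms $[q_1],\dots,[q_p],[y]$ changes sign on a cone of $\Sigma$. Let $P$ be the associated smooth projective toric $\Lambda$-scheme.

For each maximal cone $\gamma$ of $\Sigma$, there is $\chi_\gamma\in A$ such that all the quotients $\chi/\chi_\gamma$, for $\chi\in A$, are regular on the chart $U_\gamma\simeq\A^{2p+1}_\Lambda$. The functions $f/\chi_\gamma$ define a closed subscheme $X\subset P$ with $X\cap T=X^\circ$. The restriction of $f/\chi_\gamma$ to a boundary divisor of $U_\gamma$ is a non-empty sum of distinct monomials with coefficients $\pm1$. So $X^\circ$ is dense in both fibres of $X$, and these have pure dimension $2p$.

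Finally, let $\Xi\subset X^\circ_k$ be the locus where $y=1$ and all the $\chi\in A$ take the same value. This value is a $(4p+1)$-th root of unity, so $\Xi$ is finite.
\end{notation}

The next lemma says that $f$ is non-degenerate in the sense of Khovanskii \cite{Kho77}, except at the points of $\Xi$.

\begin{lemma}\label{lm:nondegenerate}
Let $x$ be a geometric point of $(X-\Xi)\cap U_\gamma$, with values in a field $\kappa$, and put $c_\chi=\epsilon_\chi\cdot(\chi/\chi_\gamma)(x)$. Then $\sum c_\chi[\chi]\neq0$ in $M\otimes\kappa$. In particular, $X-\Xi$ is smooth over $\Lambda$.
\end{lemma}

\begin{proof}
We have $\sum c_\chi=0$ because $x$ lies on $X$, and $c_{\chi_\gamma}\neq0$. Assume $\sum c_\chi[\chi]=0$. By Lemma~\ref{lm:relations}, $\kappa$ has characteristic $p$ and $(\chi/\chi_\gamma)(x)=1$ for all $\chi\in A$. As $\Delta$ has full dimension, each boundary divisor of $U_\gamma$ lies in the zero locus of some $\chi/\chi_\gamma$. Hence $x$ lies in $T$, all the $\chi$ take the same value at $x$, and $y(x)^p=1$. So $x$ lies in $\Xi$, a contradiction.

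The sheaf of relative $1$-forms on $P$ with logarithmic poles along the boundary is $M\otimes\cO_P$, through $\dlog$. The value at $x$ of $d(f/\chi_\gamma)$ in this sheaf is $\sum c_\chi([\chi]-[\chi_\gamma])=\sum c_\chi[\chi]$. Hence $d(f/\chi_\gamma)$ does not vanish at $x$, and the Jacobian criterion applies.
\end{proof}

\subsection{Simultaneous resolution}

We begin with the local model.

\begin{lemma}\label{lm:local-model}
Let $m\geq1$ and let $c_1,\dots,c_r\in\Lambda$ be distinct. Let $Q(c_1,\dots,c_r)\subset\A^{2m+1}_\Lambda$ be the hypersurface
$$
a_1b_1+\dots+a_mb_m=(y-c_1)\cdots(y-c_r),
$$
and let $E_i$ be its subscheme $\{b_1=\dots=b_m=0,\ y=c_i\}$. Blow up $E_1$, then the strict transform of $E_2$, and so on up to $E_r$. The resulting scheme is smooth over $\Lambda$.
\end{lemma}

\begin{proof}
For $r=0$, the hypersurface $\sum a_jb_j=1$ is smooth. Let $r\geq1$. The blow-up along $E_1$ is the strict transform of the hypersurface in the blow-up of $\A^{2m+1}_\Lambda$, and we compute it in the standard charts.

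In the chart $b_j=(y-c_1)b'_j$, its equation is $\sum a_jb'_j=\prod_{i\geq2}(y-c_i)$. So this chart is $Q(c_2,\dots,c_r)$. For $i\geq2$, the ideal of $E_1$ restricts to $(c_i-c_1)$ on $E_i$, and the strict transform of $E_i$ is the subscheme $\{b'=0,\ y=c_i\}$ of this chart. It does not meet the other charts.

In the chart $y-c_1=b_1y'$, $b_j=b_1b'_j$ for $j\geq2$, the equation is
$$
a_1+\sum_{j\geq2}a_jb'_j=y'\prod_{i\geq2}(b_1y'+c_1-c_i),
$$
which defines an affine space. The remaining charts are symmetric to this one. We conclude by induction on $r$.
\end{proof}

\begin{notation}\label{num:centres}
We now define the centres of our blow-ups. They are analogues of the linear spaces on a Fermat hypersurface. Consider the homomorphism
$$
\psi=(q_1,\dots,q_p,y)\colon T\to\Gm^{p+1}.
$$
By \eqref{eq:torus}, its kernel is
$$
T'=\{u_j=w_j\text{ for all }j,\ y=1\}\simeq\{w\in\Gm^{p+1}\mid w_0^{2p+1}(w_1\cdots w_p)^2=1\}.
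$$
This is a torus of rank $p$, as $2p+1$ is odd. Hence $\psi$ is a split surjection, and we write $T=T'\times\Gm^{p+1}$.

By the choice of $\Sigma$, the space of real cocharacters of $T'$ is the support of a subfan of $\Sigma$. The corresponding open subscheme of $P$ is a product $\overline{T'}\times\Gm^{p+1}$, where $\overline{T'}$ is a smooth proper toric $\Lambda$-scheme with torus $T'$. For $1\leq i\leq p$, we put
$$
Z_i=\overline{T'}\times\{(1,\dots,1,\zeta^i)\}.
$$
This scheme is smooth and proper over $\Lambda$, of relative dimension $p$. In particular it is closed in $P$. All the $q_j$, including $q_0$, are equal to $1$ on $Z_i\cap T$. So $f$ vanishes there, and $Z_i\subset X$.
\end{notation}

\begin{definition}\label{df:V}
Put $V_0=X$. For $1\leq i\leq p$, let $V_i$ be the blow-up of $V_{i-1}$ along the strict transform $\tilde Z_i$ of $Z_i$. We put $V=V_p$.
\end{definition}

\begin{proposition}\label{prop:resolution}
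The scheme $V$ is smooth and projective over $\Lambda$, of relative dimension $2p$. The fibres of $V\to X$ have dimension at most $p$.
\end{proposition}

\begin{proof}
Let $G_0=\Gm^{p+1}$, and let $G_i$ be the blow-up of $G_{i-1}$ along the strict transform $e_i$ of the section $(1,\dots,1,\zeta^i)$. Since $\Lambda$ is a discrete valuation ring and these sections are generically distinct, each $e_i$ is again a section. Over $\overline{T'}\times G_0$, the scheme $V_i$ is the strict transform of $X$ in $\overline{T'}\times G_i$, and $\tilde Z_i=\overline{T'}\times e_i$. Thus $\tilde Z_i$ maps isomorphically onto $Z_i$, and its ideal is locally generated by $p+1$ elements.

It follows that $\tilde Z_i$ has at most one point above a given point of $X$, and that the fibre of $V_i\to V_{i-1}$ over this point embeds in $\PP^p$. This gives the bound on the dimension of the fibres. It also follows, by Lemma~\ref{lm:nondegenerate}, that above $X-\Xi$ we only blow up smooth $\Lambda$-schemes along smooth centres.

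It remains to prove that $V$ is smooth above $X^\circ$, which contains $\Xi$. The homomorphism
$$
(q_1,\dots,q_p,\,y,\,w_1/w_0,\dots,w_p/w_0)\colon T\to\Gm^{2p+1}
$$
has kernel $\mu_{4p+1}$, so it is an \'etale isogeny. Put $q=q_1\cdots q_p$ and, for $1\leq j\leq p$,
$$
a_j=q_1\cdots q_{j-1}-q\,w_j/w_0,\qquad b_j=q_j-1.
$$
The morphism $(a,b,y)\colon T\to\A^{2p+1}_\Lambda$ is the composite of this isogeny with an open immersion. Hence it is \'etale. Using $qq_0=y^p$ and $q-1=\sum_jq_1\cdots q_{j-1}b_j$, we find
$$
\frac q{w_0}\,f=(y^p-q)+\sum_{j=1}^p q\,\frac{w_j}{w_0}\,b_j=y^p-1-\sum_{j=1}^pa_jb_j.
$$
So $X^\circ$ is the inverse image of $Q(\zeta,\zeta^2,\dots,\zeta^p)$, and $Z_i\cap T$ is the inverse image of $E_i$. Blow-ups and strict transforms commute with \'etale base change, and Lemma~\ref{lm:local-model} finishes the proof.
\end{proof}

\subsection{The special fibre}

The following is a toric version of Koll\'ar's construction \cite{Kol95}.

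\begin{lemma}\label{lm:form}
The smooth $k$-scheme $X_k-\Xi$ has a regular $(2p-1)$-form $\omega$ which vanishes nowhere on $X^\circ_k-\Xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:relations}, we can choose $\chi_1,\dots,\chi_{2p}\in A$ whose classes form a basis of $W$. On $T_k$, put
$$
\omega_i=\dlog\chi_i,\qquad\eta_i=(-1)^i\,\omega_1\wedge\dots\wedge\widehat{\omega_i}\wedge\dots\wedge\omega_{2p}.
$$
For every $\chi\in A$, the form $\dlog\chi$ is a $k$-linear combination of the $\omega_i$. Hence $df=\sum_if_i\,\omega_i$, where each $f_i$ is a $k$-linear combination of the elements of $A$. On $X_k^\circ$ we have $\sum f_i\omega_i=0$. Taking the exterior product of this relation with all the $\omega_r$ for $r\neq i,l$, we get $f_l\eta_i=f_i\eta_l$.

By Lemma~\ref{lm:nondegenerate}, the $f_i$ have no common zero on $X^\circ_k-\Xi$. So the forms $\eta_i/f_i$ glue to a form $\omega$ on this scheme. At a point where $f_i\neq0$, the $\omega_l$ with $l\neq i$ are linearly independent modulo $df$. Thus $\omega$ vanishes nowhere.

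We show that $\omega$ extends to $(X_k-\Xi)\cap U_\gamma$, for every maximal cone $\gamma$. Write
$$
\frac{\eta_i}{f_i}=\frac{\chi_\gamma^{-1}\eta_i}{f_i/\chi_\gamma}.
$$
The functions $f_i/\chi_\gamma$ are regular on $(U_\gamma)_k$. Their values at a point of $X_k$ are the coordinates of the vector $\sum c_\chi[\chi]$ of Lemma~\ref{lm:nondegenerate}, so they have no common zero on $(X_k-\Xi)\cap U_\gamma$. It therefore suffices to prove that $\chi_\gamma^{-1}\eta_i$ is a regular form on $(U_\gamma)_k$.

Let $\nu$ be the primitive generator of a ray of $\gamma$, and $D_\nu$ the corresponding divisor. The form $\eta_i$ has at most a simple pole along $D_\nu$. The order of $\chi_\gamma^{-1}$ along $D_\nu$ is
$$
o_\nu=-\min_{\chi\in A}\langle[\chi],\nu\rangle,
$$
and $o_\nu\geq0$ by the first relation in \eqref{eq:relations}. If $o_\nu\geq1$, we are done. If $o_\nu=0$, all the $\langle[\chi],\nu\rangle$ are non-negative, and the same relation forces $\langle[\chi],\nu\rangle=0$ for $\chi\neq u_1$. The second relation then gives $\langle[u_1],\nu\rangle=p\langle[y],\nu\rangle$. So $\langle[\chi],\nu\rangle$ is divisible by $p$ for all $\chi\in A$, and none of the $\omega_l$ has a pole along $D_\nu$. In both cases $\chi_\gamma^{-1}\eta_i$ is regular along $D_\nu$.

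These extensions glue, since $X_k-\Xi$ is smooth and $X_k^\circ-\Xi$ is dense in it.
\end{proof}

\begin{proposition}\label{prop:special}
One has $H^0(V_k,\Omega^{2p-1})\neq0$.
\end{proposition}

\begin{proof}
The pullback of $\omega$ is regular on the complement of the inverse image of $\Xi$ in $V_k$. It is non-zero, because $V_k\to X_k$ is an isomorphism away from the $(Z_i)_k$, which have dimension $p$. By Proposition~\ref{prop:resolution}, $V_k$ is smooth of dimension $2p$, and the inverse image of $\Xi$ has dimension at most $p\leq2p-2$. Hence the form extends to $V_k$.
\end{proof}

\subsection{The generic fibre}

\begin{proposition}\label{prop:generic}
The $F$-scheme $V_F$ is geometrically irreducible and geometrically rationally connected, and it has an $F$-point. If $p\leq3$, it is unirational over $F$.
\end{proposition}

\begin{proof}
In this proof all schemes are taken over $F$. The scheme $V_F$ is obtained from the smooth scheme $X_F$ by blowing up smooth centres of codimension $p$. The unit of $T$ lies on $X^\circ$, so $V_F$ has an $F$-point. For the other assertions, we may replace $V_F$ by the birational scheme $X^\circ$.

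Let $G\subset\PP^p$ be the standard torus, with homogeneous coordinates $x_0,\dots,x_p$, and put $\Pi=x_1\cdots x_p$. The formulas
$$
u_0=w_0=1,\quad u_1=\frac{x_0^p}{\Pi},\quad w_1=\frac{x_1^p}{\Pi},\quad u_j=w_j=\frac{x_j^p}{\Pi}\ \ (2\leq j\leq p),\quad y=\frac{x_0}{x_1}
$$
satisfy \eqref{eq:torus}, and so define a homomorphism $\varphi\colon G\to T$. Under the surjection $T\times G\to T$, $(t,x)\mapsto t\varphi(x)$, the inverse image of $X^\circ$ is an open subscheme of the hypersurface $H\subset T\times\PP^p$ with equation
$$
u_1x_0^p-w_1x_1^p+\sum_{j=2}^p(u_j-w_j)\,x_j^p+(u_0-w_0)\,x_1\cdots x_p=0.
$$
It is thus enough to prove the assertions for $H$.

As $u_1$ is invertible, $H\to T$ is a flat family of hypersurfaces of degree $p$ in $\PP^p$. Since $\psi$ is surjective, there is a point of $T$ with $y=1$, $q_1\cdots q_p=1$ and $q_j\neq1$ for $j\geq2$. At this point $q_0=1$, and the fibre of $H$ is a smooth diagonal hypersurface. So the general fibre is a smooth Fano hypersurface of dimension $p-1\geq1$. It is geometrically irreducible, hence so is $H$ by flatness. Smooth Fano varieties in characteristic $0$ are rationally connected \cite{Cam92, KMM92}. A variety fibred over a rationally connected base, with rationally connected general fibre, is rationally connected \cite{GHS03}. Therefore $H$ is geometrically rationally connected.

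Finally, $[q_1]$ is part of a basis of $M$, since $\psi$ is split. So the covering $\tilde T\to T$ obtained by extracting a $p$-th root $\theta$ of $q_1$ is a split torus. The generic fibre of $H\times_T\tilde T\to\tilde T$ has the rational point $(1:\theta:0:\dots:0)$. For $p=2$ this fibre is a smooth conic, hence rational. For $p=3$ it is a smooth cubic surface with a rational point, hence unirational \cite{Kol02}. In both cases $H$ is unirational over $F$.
\end{proof}

\begin{theorem}\label{thm:good-reduction}
The scheme $V$ of Definition~\ref{df:V} is a family over $\Lambda$, of relative dimension $2p$, with $V(\Lambda)\neq\varnothing$. Its generic fibre is geometrically rationally connected, and unirational over $F$ if $p\leq3$. Its special fibre has a non-zero global $(2p-1)$-form.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:resolution}, \ref{prop:special} and~\ref{prop:generic}. The special fibre is geometrically connected by Zariski's connectedness theorem, and $V(\Lambda)=V(F)$ by properness.
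\end{proof}

\section{Families without sections}\label{sec:examples}

\subsection{Mixed characteristic}

\begin{theorem}\label{thm:mixed}
Let $p$ be a prime and $R=\Z[\zeta][t_1,\dots,t_{4p}]_{(1-\zeta,t_1,\dots,t_{4p})}$. There is a family $Y$ over $R$, of relative dimension $4p$, with $Y(K)\neq\varnothing$ and $Y(R)=\varnothing$, such that $Y_K$ is geometrically rationally connected. If $p\leq3$, then $Y_K$ is unirational over $K$, and $Y(K)$ is Zariski dense.
\end{theorem}

\begin{proof}
The ring $R$ is the one of Notation~\ref{num:finite}, for $\Lambda=\Z_{(p)}[\zeta]$ and $n=2p$. Let $V$ be as in Theorem~\ref{thm:good-reduction}. By Remark~\ref{rem:forms}, $V_k$ is not separably unirational. Proposition~\ref{prop:finite} then provides a family $Y$ with $Y(K)\neq\varnothing$ and $Y(R)=\varnothing$. As $Y_K$ is birational to $V_K\times_KV_K$, it has the stated properties.
\end{proof}

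\begin{remark}
Let $\fp$ be any prime ideal of $R$. Specializing a $K$-point along a regular system of parameters of $R_\fp$, one gets a point of $Y$ over the residue field of $\fp$. It lifts to the henselization of $R_\fp$ by smoothness. Thus $Y\to\Spec R$ has sections locally for the Nisnevich topology, but not for the Zariski topology. The same holds for the families below.
\end{remark}

\subsection{Equal characteristic}

We first construct curves with few sections.

\begin{lemma}\label{lm:curve}
Let $R$ be essentially of finite type over a field $k_0$, with $\dim R\geq1$. There is a family of curves $C$ over $R$ such that $C(R)$ is finite and non-empty, and such that $C(R)\to C(k)$ is injective.
\end{lemma}

\begin{proof}
Write $R=B_\fp$, where $B$ is a normal domain of finite type over $k_0$. Since $B$ has infinitely many maximal ideals, it has a non-unit outside $\fp$, and so a prime $\fq$ of height one not contained in $\fp$. Choose $\delta\in\fq$ outside $\fp\cup\fq^2B_\fq$. Then $\delta$ is a unit of $R$ and a uniformizer of $B_\fq$. Put
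$$
R'=R[\xi]/(\xi^2-\delta)\ \text{ if }\operatorname{char}k_0\neq2,\qquad R'=R[\xi]/(\xi^2+\xi+\delta^{-1})\ \text{ if }\operatorname{char}k_0=2.
$$
This is a $\Z/2$-torsor over $R$, whose involution we denote by $\tau$. Its generic fibre is a field $K'$, totally ramified over $K$ at $\fq$. Let $k'$ be the algebraic closure of $k_0$ in $K'$. It is contained in $R'$, which is normal. It also embeds in the residue field of $K'$ above $\fq$, so $\tau$ acts trivially on $k'$.

Let $r\geq3$ be odd and invertible in $k_0$. Let $C_0$ be the smooth projective curve over $k_0$ with affine equation $y^2=x^r-1$ if $\operatorname{char}k_0\neq2$, and $y^2+y=x^r$ otherwise. It has genus $(r-1)/2$. Its point at infinity is rational, and is fixed by the involution $\iota$ of the double covering $x\colon C_0\to\PP^1$.

We claim that $C_0(K')=C_0(k')$ for $r$ large. Fix a smooth connected variety $U$ over $\bar k_0$ whose function field is a compositum of $K'$ and $\bar k_0$. A $K'$-point of $C_0$ which is not a $k'$-point defines a dominant rational map $U\dashrightarrow(C_0)_{\bar k_0}$. This map is a morphism, as $U$ is smooth and $C_0$ has positive genus. It is injective on $\ell$-adic $H^1$, for $\ell$ invertible in $k_0$, as one sees by restricting it to a curve which dominates $C_0$. So $r-1$ is at most the first Betti number of $U$, which proves the claim.

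Fix such a large $r$, and let $C$ be the twist of $(C_0)_R$ by the torsor $R'$, with $\Z/2$ acting through $\iota$. Then
$$
C(R)=\{c\in C_0(R')\mid\tau c=\iota c\}=\{c\in C_0(k')\mid c=\iota c\}.
$$
This set is finite and non-empty. As $k'$ is a field, $C_0(k')\to C_0(R'/\fm R')$ is injective, and the last assertion follows.
\end{proof}

\begin{theorem}\label{thm:equal}
Let $R$ be essentially of finite type over a field, with $\dim R\geq2$. There is a family of surfaces $Y$ over $R$ with $Y(K)\neq\varnothing$ and $Y(R)=\varnothing$.
\end{theorem}

\begin{proof}
Let $C$ be as in Lemma~\ref{lm:curve}, put $X=C\times_RC$, and let $S$ be the image of $X(R)$ in $X(k)$. The set $S$ is finite and non-empty, and each $s\in S$ is the reduction of a unique $\sigma_s\in X(R)$. Since $\dim_kT_s^\vee=2$ and $\dim_k\fm/\fm^2\geq2$, there is a jet $z_s$ at $s$ such that $\sigma_s-z_s$ has rank $2$. We conclude by Proposition~\ref{prop:criterion}.
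\end{proof}

\begin{example}
Let $R=\CC[a,b]_{(a,b)}$, and let $C$ be the smooth projective curve of genus one over $R$ with affine equation $(1+a)y^2=x^4-1$. The field $K(\sqrt{1+a})$ is rational over $\CC$. So, as in the proof of Lemma~\ref{lm:curve}, the only $R$-points of $C$ are the four points with $y=0$. The subscheme $Z=\{y_1=a,\ y_2=b\}$ of $C\times_RC$ is finite \'etale over $R$, and its ideal pulls back to $(a,b)$ along each of the sixteen sections. Hence $\Bl_Z(C\times_RC)$ has $K$-points but no $R$-point.
\end{example}

\end{document}
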